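# A short proof that stabilizers in the complex of curves are noncommensurable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paris proved that two distinct simplices of the complex of curves never have commensurable stabilizers in the mapping class group. We give a short proof of this theorem, valid for every compact oriented surface with punctures. It uses geodesic representatives and no intersection numbers. A maximality argument supplies a suitable Dehn twist. The effect of this twist is detected by the fact that a nontrivial deck transformation cannot preserve two disjoint lines of the hyperbolic plane.

*Mathematics Subject Classifications:* Primary 57K20; Secondary 20F65, 22D10.

## 1. Introduction

Let $M$ be a compact connected oriented surface, with or without boundary, and let $P$ be a finite set of interior points. The *mapping class group* $\mathcal M(M,P)$ consists of the orientation-preserving homeomorphisms of $M$ that preserve $P$ and fix $\partial M$ pointwise, taken up to isotopy through such homeomorphisms. It acts on the set $X(M,P)$ of simplices of the complex of curves.

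Two subgroups of a group are *commensurable* if their intersection has finite index in each of them. An action has *noncommensurable stabilizers* if distinct points never have commensurable stabilizers. Burger and de la Harpe [BH], building on Mackey [Mac], showed that such an action produces irreducible unitary representations. Paris [Pa] proved that the action of $\mathcal M(M,P)$ on $X(M,P)$ is of this kind. Stukow [St] later treated these stabilizers, including the nonorientable case, within a general study of geometric subgroups.

Given simplices $\alpha\not\subset\beta$, Paris finds a Dehn twist that fixes $\beta$ and gives $\alpha$ an infinite orbit. He distinguishes two cases, according to whether or not a chosen curve of $\alpha$ crosses $\beta$, and relies on three results of Paris and Rolfsen [PR]:

- a lemma making a curve disjoint from a whole family;
- the construction of a curve in minimal position that meets only one member of a family;
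- the formula $I(\tau_c^n(a),a)=|n|\,I(a,c)^2$ of [FLP] (see also [FM, Proposition 3.2]).

The last two are proved by drawing representatives and excluding bigons.

We keep the idea of using a single twist, but find it and study it differently. To find it, we enlarge $\beta$ as far as possible while avoiding a curve $a$ of $\alpha$. Some curve $c$ of the enlarged family must cross $a$, so the two cases become one. Next, if a power of the twist along $c$ fixed $a$, then a lift of a further power would preserve three successive lifts of $c$, and this is impossible. No twisted curve has to be drawn, and no minimal position has to be checked. Besides elementary surface topology and hyperbolic geometry, we assume only the existence of geodesic representatives (Theorem 2.1).

The statements proved here are known, and our contribution is the shorter route. The description of a lifted twist by one deck transformation on each complementary region is classical. It is used for other purposes in [Sm], [Se] and [Han], and its algebraic counterpart appears in [CL]. Lemma 3.1 is the familiar fact behind the elementary moves on pants decompositions [HT].

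Section 2 fixes the definitions and disposes of the non-hyperbolic surfaces. Section 3 contains the two arguments just described. Section 4 deduces the theorem and its consequences.

## 2. Definitions and examples

Let $S$ be the compact surface obtained from $M$ by removing a small open disk around each point of $P$. Every simple closed curve of $M\setminus P$ can be isotoped into $S$. Since $M\setminus P$ retracts onto $S$, curves of $S$ that are homotopic in $M\setminus P$ are homotopic in $S$.

Curves will be unoriented. A *vertex* is the isotopy class in $M\setminus P$ of a simple closed curve of $S$ that neither bounds a disk in $S$ nor is isotopic to a component of $\partial S$. A *simplex* is a nonempty finite set of vertices having pairwise disjoint representatives. We write $X(M,P)$ for the set of simplices, and $X_r(M,P)$ for the set of those with $r$ vertices.

Let $c$ be the core of an annulus $U=(\mathbf R/\mathbf Z)\times[0,1]$ in the interior of $S$. Choose a smooth function $\varphi$ on $[0,1]$ that equals $0$ near $0$ and $1$ near $1$. Define $T_c$ by
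$$T_c(x,y)=(x+\varphi(y),y)$$
on $U$, and by the identity elsewhere. Its class $\tau_c\in\mathcal M(M,P)$ is the *Dehn twist* along $c$. As $U$ can be taken arbitrarily thin, $\tau_c$ fixes the class of every curve equal to $c$ or disjoint from $c$.

**Example 1.** If $S$ is a sphere, a disk or an annulus, then $X(M,P)$ is empty.

**Example 2.** If $S$ is a torus, every simplex is a single vertex, and the vertices are the primitive vectors of $H_1(S)=\mathbf Z^2$ up to sign. The twist along $v$ fixes $v$, and its $n$-th power sends $w$ to $w\pm n\det(v,w)\,v$. So every vertex other than $v$ has an infinite orbit under this twist.

In all remaining cases $\chi(S)<0$. By a *hyperbolic surface* we mean a compact connected oriented surface with a metric of curvature $-1$ and geodesic, possibly empty, boundary. An *inner geodesic* is a simple closed geodesic contained in the interior. For the following standard result see [Bu, Chapters 1 and 3] or [FM, Chapter 1], and [Ep] for the passage from homotopy to isotopy.

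**Theorem 2.1.** *A compact connected oriented surface can be made hyperbolic if and only if its Euler characteristic is negative. On a hyperbolic surface, a simple closed curve that does not bound a disk is isotopic to a unique simple closed geodesic, which is either inner or a boundary component.* $\square$

The universal cover of a hyperbolic surface is a convex subset of the hyperbolic plane. A complete geodesic in it will be called a *line*.

Disjoint curves have disjoint or equal geodesics. Indeed, if the geodesics crossed, two of their lifts would have linked endpoints at infinity. The lifts of the original curves with these same endpoints would then meet.

## 3. Geodesics and Dehn twists

In this section $S$ is a hyperbolic surface.

**Lemma 3.1.** *A hyperbolic surface $N$ that contains an inner geodesic contains at least two.*

**Proof.** By Theorem 2.1, it suffices to find two simple closed curves whose classes in $H_1(N;\mathbf Z/2)$ differ from each other, from $0$, and from the class of each boundary component. If $N$ has positive genus, two curves crossing exactly once will do, by the intersection form.

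If $N$ is planar, the given geodesic cuts it into two planar hyperbolic surfaces, each with at least three boundary components. So $N$ has boundary components $d_1,\dots,d_q$ with $q\ge4$. The only relation among their classes is $d_1+\dots+d_q=0$. Take a curve enclosing exactly $d_1,d_2$ and a curve enclosing exactly $d_1,d_3$. $\square$

**Proposition 3.2.** *Let $B$ be a set of disjoint inner geodesics of $S$, and let $a\notin B$ be an inner geodesic. Then $B$ is contained in a set $C$ of disjoint inner geodesics, one of which crosses $a$.*

**Proof.** Among the sets of disjoint inner geodesics that contain $B$ and do not contain $a$, choose a maximal one $C$. This is possible because such sets have at most $\frac32|\chi(S)|$ elements: each piece $N$ obtained by cutting along disjoint inner geodesics is hyperbolic, so it has at most $2-\chi(N)\le 3|\chi(N)|$ boundary components.

If no element of $C$ crosses $a$, then $a$ is an inner geodesic of a piece of $S$ cut along $C$. By Lemma 3.1 this piece has another inner geodesic. Adding it to $C$ contradicts maximality. $\square$

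**Lemma 3.3.** *A deck transformation of the universal cover $\tilde S$ that preserves each of two disjoint lines is the identity.*

**Proof.** A nontrivial deck transformation has no fixed point, so it reverses neither line. It would therefore fix at least three points at infinity, which is impossible for a nontrivial orientation-preserving isometry. $\square$

**Proposition 3.4.** *Let $a$ and $c$ be inner geodesics of $S$ that cross, and let $n\ne0$. Then $T_c^n(a)$ is not freely homotopic to $a$, with either orientation.*

**Proof.** Call the lifts of $c$ to $\tilde S$ *walls*. They are disjoint lines, and every lift of a power of $T_c$ permutes them. Fix a line $A$ above $a$, and let $L_i$, $i\in\mathbf Z$, be the walls it crosses, in order. A deck transformation $\gamma$ translating $A$ forward satisfies $\gamma(L_i)=L_{i+k}$ for some $k\ge1$.

Suppose that $T_c^n(a)$ is homotopic to $a$. Lifting the homotopy gives a lift of $T_c^n(a)$ at finite Hausdorff distance from $A$. This lift is $F(A)$ for some lift $F$ of $T_c^n$.

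*Step 1: a lift of a nonzero power of $T_c$ preserves every $L_i$.*

The line $A$ crosses a wall $L$ if and only if it contains, on each side of $L$, points arbitrarily far from $L$. The map $F$ is bi-Lipschitz, since it lifts a diffeomorphism of a compact surface. So this property holds for the pair $(A,L)$ if and only if it holds for $(F(A),F(L))$. As $F(A)$ is at finite Hausdorff distance from $A$, this is in turn equivalent to the same property for $(A,F(L))$. Hence $F$ permutes the walls $L_i$.

The wall $L_j$ separates $L_i$ from $L_l$ exactly when $j$ lies between $i$ and $l$, and $F$ preserves separation. So $F$ acts on the indices by a translation or a reflection. In either case there is an integer $s$ with $F^2(L_i)=L_{i+s}$ for all $i$. Then
$$G=\gamma^{-s}F^{2k}$$
preserves every $L_i$, and it is a lift of $T_c^m$ with $m=2kn\neq0$.

*Step 2: no such lift exists.*

The preimage of the twisting annulus $U$ is a union of disjoint strips, one around each wall. Call the closures of the components of its complement *chambers*. Since $T_c$ is the identity outside $U$, the map $G$ agrees on each chamber with a deck transformation.

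The successive walls $L_0$ and $L_1$ bound a common component of the complement of the walls, so their strips are adjacent to a common chamber. The deck transformation that agrees with $G$ on this chamber preserves both strips, hence both walls. By Lemma 3.3 it is the identity. The same holds for the chamber between $L_{-1}$ and $L_0$.

Thus $G$ is the identity on both edges of the strip $\mathbf R\times[0,1]$ around $L_0$. But a lift of $T_c^m$ that is the identity on the edge $y=0$ is given on this strip by $(x,y)\mapsto(x+m\varphi(y),y)$. It translates the edge $y=1$ by $m\ne0$, a contradiction. $\square$

## 4. The action

We return to an arbitrary pair $(M,P)$.

**Proposition 4.1.** *Let $\alpha,\beta\in X(M,P)$ with $\alpha\not\subset\beta$. There is a Dehn twist $\tau\in\mathrm{Stab}(\beta)$ such that the simplices $\tau^n\alpha$, $n\in\mathbf Z$, are pairwise distinct.*

**Proof.** By Examples 1 and 2 and Theorem 2.1, we may assume that $S$ is hyperbolic. Represent $\beta$ by a set $B$ of disjoint inner geodesics, and a vertex of $\alpha\setminus\beta$ by an inner geodesic $a\notin B$. Proposition 3.2 gives an inner geodesic $c$ that crosses $a$ and is equal to or disjoint from each element of $B$. Hence $\tau=\tau_c$ fixes $\beta$.

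If $\tau^n\alpha=\alpha$, then $\tau^n$ permutes the $r$ vertices of $\alpha$, so $\tau^{n\cdot r!}$ fixes the class of $a$. Proposition 3.4 forces $n=0$. $\square$

In particular, for distinct $\alpha,\beta\in X_r(M,P)$, the $\mathrm{Stab}(\beta)$-orbit of $\alpha$ is infinite. In the terminology of [Pa], the action on each $X_r(M,P)$ is *large*.

**Theorem 4.2** (Paris [Pa]). *Distinct elements of $X(M,P)$ have noncommensurable stabilizers in $\mathcal M(M,P)$.*

**Proof.** Let $\alpha\ne\beta$. Exchanging them if necessary, we have $\alpha\not\subset\beta$. The index of $\mathrm{Stab}(\alpha)\cap\mathrm{Stab}(\beta)$ in $\mathrm{Stab}(\beta)$ is the cardinality of the $\mathrm{Stab}(\beta)$-orbit of $\alpha$. It is infinite by Proposition 4.1. $\square$

Since $g\,\mathrm{Stab}(\alpha)\,g^{-1}=\mathrm{Stab}(g\alpha)$, we obtain:

**Corollary 4.3.** *If $g\,\mathrm{Stab}(\alpha)\,g^{-1}$ is commensurable with $\mathrm{Stab}(\alpha)$, then $g\in\mathrm{Stab}(\alpha)$.* $\square$

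The application to representations is now the same as in [Pa]. By [Mac] and [BH], the following conclusion holds for every action of a countable group with noncommensurable stabilizers.

**Corollary 4.4.** *Let $\alpha$ run over representatives of the orbits in $X(M,P)$, and let $\pi$ run over the equivalence classes of finite dimensional irreducible unitary representations of $\mathrm{Stab}(\alpha)$. Then the induced representations*
$$\mathrm{Ind}_{\mathrm{Stab}(\alpha)}^{\mathcal M(M,P)}\pi$$
*are irreducible and pairwise inequivalent.* $\square$

## References

[BH] M. Burger, P. de la Harpe, *Constructing irreducible representations of discrete groups*, Proc. Indian Acad. Sci. Math. Sci. **107** (1997), 223–235.

[Bu] P. Buser, "Geometry and spectra of compact Riemann surfaces", Progress in Mathematics 106, Birkhäuser, Boston, 1992.

[CL] M.M. Cohen, M. Lustig, *The conjugacy problem for Dehn twist automorphisms of free groups*, Comment. Math. Helv. **74** (1999), 179–200.

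[Ep] D.B.A. Epstein, *Curves on 2-manifolds and isotopies*, Acta Math. **115** (1966), 83–107.

[FM] B. Farb, D. Margalit, "A primer on mapping class groups", Princeton Mathematical Series 49, Princeton University Press, 2012.

[FLP] A. Fathi, F. Laudenbach, V. Poénaru, "Travaux de Thurston sur les surfaces", Astérisque **66–67**, 1979.

[Han] J. Han, *Growth rate of Dehn twist lattice points in Teichmüller space*, arXiv:2105.08624.

[HT] A. Hatcher, W. Thurston, *A presentation for the mapping class group of a closed orientable surface*, Topology **19** (1980), 221–237.

[Mac] G.W. Mackey, "The theory of unitary group representations", University of Chicago Press, 1976.

[Pa] L. Paris, *Actions and irreducible representations of the mapping class group*, Math. Ann. **322** (2002), 301–315; arXiv:math/9905182.

[PR] L. Paris, D. Rolfsen, *Geometric subgroups of mapping class groups*, J. Reine Angew. Math. **521** (2000), 47–83.

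[Se] D. Seo, *Powers of Dehn twists generating right-angled Artin groups*, arXiv:1909.03394.

[Sm] I. Smith, *Geometric monodromy and the hyperbolic disc*, arXiv:math/0011223.

[St] M. Stukow, *Commensurability of geometric subgroups of mapping class groups*, Geom. Dedicata **143** (2009); arXiv:0707.3430.
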